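\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\title[Large solutions in Hookean viscoelasticity]{Continuation of large solutions for\\ Hookean incompressible viscoelasticity in 3D:\\ the H\"older exponent one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\nm}[2][L^2]{\|#2\|_{#1}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal A}
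\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\isp}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
A Hookean incompressible motion of any size in three space dimensions remains smooth as long as its elastic stress is bounded in $C^\alpha$ for some $\alpha>1/2$. Its Sobolev norms then obey a linear bound, uniformly in the viscosity, and this bound fails for every $\alpha<1/2$.
\end{abstract}
\maketitle

\section{Introduction}

This article determines how much H\"older regularity of the stress is needed to control the Sobolev norms of large solutions to the equations of Hookean incompressible viscoelasticity in $\rr^3$. With unit elastic modulus, the deformation gradient $F$, the velocity $v$, and the pressure $\pi$ satisfy
\begin{align}
\label{PDE1}
&\partial_t F + v \cdot \nabla F = \nabla v F,\\
\label{PDE2}
&\partial_t v + v \cdot \nabla v + \nabla \pi = \nabla \cdot\sigma+\nu\Delta v,\qquad \sigma=FF^\top,\\
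\label{PDE3}
&\nabla \cdot v = 0.
\end{align}
The viscosity ranges over $0\le\nu\le1$, so incompressible elastodynamics is included. The main point is that a bound for the stress $\sigma$ in $C^\alpha$, $\alpha>1/2$, controls every Sobolev norm of the solution, uniformly in $\nu$. No smallness is required, and nothing is assumed about the velocity at positive times. The exponent $1/2$ in this estimate cannot be lowered.

Small solutions are well understood. Global existence for $\nu=0$ was proved by Sideris and Thomases \cite{ST}, and with a threshold independent of $\nu$ by Kessenich \cite{K} and by Jonov, Kessenich, and Sideris \cite{JKS}. The planar counterparts are \cite{Lei} and \cite{CLLM}. For $\nu=0$, Zhang and Zhou \cite{ZZ} reached small data in the critical Besov space by exploiting an analogy with wave maps, and Andersson and Kapitanski \cite{AK} developed a local theory at low regularity.

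In \cite{JKS}, uniformity in the Reynolds number is attributed to a regularizing effect of elasticity. We ask what is left of that effect when the solution is large and does not decay. The closest answer that we know is the criterion of Hu and Hynd \cite{HH} for $\nu=0$, modeled on that of Beale, Kato, and Majda \cite{BKM}. It requires the curls of $v$ and of the columns of $F$ to lie in $L^1_tL^\infty_x$, and so it asks for a full derivative of both unknowns. Criteria involving the stress alone are known for Oldroyd-B fluids in the plane \cite{CM}, \cite{LMZ}, and in three dimensions without inertia \cite{KMT}. These ask less of the stress than we do, but they rely on viscous smoothing and give nothing as $\nu\to0$.

Theorems \ref{StressThm} and \ref{SerrinThm} lower the requirement to half a derivative at all Reynolds numbers. Theorem \ref{SharpThm} shows that, below half a derivative, even small solutions can amplify their Sobolev norms by an arbitrary factor in unit time. We do not decide whether singularities form from smooth data. In particular, it is the {\em a priori} estimate which is proved to be sharp. We do not construct a singular solution with H\"older continuous stress.

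The proof has three parts. First, we differentiate along the columns of $F$ and project onto divergence free fields after each step. The columns commute with each other and with the material derivative. As a result, the quadratic terms of the inviscid system disappear from the differentiated equations, and only a cubic curvature term remains. Its one extra derivative can be shared between two factors, which accounts for the exponent $1/2$. Second, we recover $F$ from $\sigma$ by geometric rigidity, and then $v$ from $F$ by interpolation in time along particle paths. Third, for sharpness, we build a long chain of four-wave resonances which carries a weak wave to high frequency.

Several of these ideas have a history. The curvature is that of the group of volume preserving maps, see Arnold \cite{A} and Misio\l ek \cite{Mi}, and covariant energies are a standard tool for wave maps \cite{SS}. Cubic energy estimates which split a derivative evenly were introduced by Ai, Ifrim, and Tataru for water waves and minimal surfaces \cite{AIT1}, \cite{AIT2}. The interpolation in time is a form of Landau's inequality. Growth of norms through a designed resonant set follows the strategy of \cite{CKSTT}, justified here in the Wiener algebra as in \cite{CDS}, and the couplings in our chain are those of perfect state transfer \cite{CDEL}.

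The results are stated in Section \ref{MainSec}, after the notation. Sections \ref{CommSec}--\ref{HolderSec} contain the estimates, and Sections \ref{ChainSec} and \ref{GrowthSec} contain the counterexample.

\section{Notation}

We write $(\nabla v)_{ij}=\partial_jv_i$ and sum over repeated spatial indices. Let $f_1,f_2,f_3$ be the columns of $F$, and set
\[
U=(F-I,v),\qquad u_0=v,\qquad u_j=f_j-e_j,\quad j=1,2,3.
\]
The projections onto gradients and onto divergence free fields are
\[
Q=\nabla\Delta^{-1}\nabla\cdot\isp{and}P=I-Q.
\]

Let $H^\infty=\bigcap_pH^p(\rr^3)$. The initial data $U_0$ will always consist of a divergence free $v_0\in H^\infty$ and a deformation gradient $F_0=(\nabla X_0)\circ X_0^{-1}$, where $X_0$ is a diffeomorphism with $\det\nabla X_0=1$ and $X_0-\mathrm{id}\in H^\infty$. The case treated in \cite{JKS} is $F_0=I$. A {\em smooth solution} on $[0,T)$ is a solution $U\in C^1([0,T);H^\infty)$ with such data. By the classical energy method, there is a unique maximal smooth solution, and it continues as long as $\nm[H^3]{U(t)}$ stays bounded.

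Let $X(t,y)$ be the flow of $v$ with $X(0,\cdot)=X_0$. Then $F\circ X=\nabla_yX$, and therefore
\begin{equation}\label{Constr}
\det F=1,\qquad \nabla\cdot f_j=0,\qquad f_i\cdot\nabla f_j=f_j\cdot\nabla f_i.
\end{equation}
In particular, $\nabla\cdot\sigma=f_j\cdot\nabla u_j$, and integration by parts gives
\begin{equation}\label{BasicEn}
\nm{U(t)}\le\nm{U_0}.
\end{equation}

For $0<\gamma<1$, the H\"older seminorm is denoted by $[u]_\gamma$. We put $[u]_0=\nm[L^\infty]{u}$ and $\nm[C^\gamma]{u}=[u]_0+[u]_\gamma$. Let $S_j$ be a smooth cut-off to frequencies $|\xi|\lesssim2^j$, and let $\Delta_j=S_{j+1}-S_j$, $j\in\mathbb Z$. We shall use the Littlewood--Paley description of H\"older spaces freely. It implies that, for any $j_0$,
\begin{equation}\label{LP}
[u]_\gamma\le C\sup_{j\ge j_0}2^{j(\gamma-1)}\nm[L^\infty]{\Delta_j\nabla u}+C_{j_0}\nm{u},
\end{equation}
with $C$ independent of $j_0$. The Hardy--Littlewood maximal operator is denoted by $\MM$.

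The notation $A\lesssim B$ means $A\le CB$. Constants may depend on the parameters $p,\alpha,\beta,T,M$ of the statement at hand, but never on the solution or on $\nu\in[0,1]$.

\section{Main results}\label{MainSec}

Throughout, $p\ge3$ is an integer and $0<T,M<\infty$.

\begin{theorem}\label{StressThm}
Let $1/2<\alpha<1$. Suppose that $U$ is a smooth solution of \eqref{PDE1},\eqref{PDE2},\eqref{PDE3} on $[0,T)$, with $0\le\nu\le1$, and that
\[
\nm{U_0}+\nm[C^\alpha]{v_0}+\sup_{0\le t<T}\nm[C^\alpha]{\sigma(t)}\le M.
\]
Then $U$ extends smoothly beyond $T$, and
\begin{equation}\label{Tame}
\sup_{0\le t<T}\nm[H^p]{U(t)}\le C\left(1+\nm[H^p]{U_0}\right),
\end{equation}
where $C$ depends only on $p,\alpha,T,M$.
\end{theorem}

If both $F$ and $v$ are monitored, square integrability in time is enough. The integral in part (b) below is invariant under the scaling $U(\lambda t,\lambda x)$ of the inviscid system.

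\begin{theorem}\label{SerrinThm}
Let $U$ be a smooth solution on $[0,T)$, with $0\le\nu\le1$.
\begin{enumerate}
\item[(a)] If $1/2<\alpha<1$ and
\[
\nm{U_0}+\nm[C^\alpha]{U_0}+\int_0^T[U(t)]_\alpha^2\,dt\le M,
\]
then \eqref{Tame} holds.
\item[(b)] If $0<\beta<1$ and
\[
\nm{U_0}+\sup_{0\le t<T}\nm[C^\beta]{U(t)}+\int_0^T[U(t)]_{1/2}^2\,dt\le M,
\]
then $\nm[H^p]{U(t)}\le C(1+\nm[H^p]{U_0})^C$ on $[0,T)$, where $C$ depends only on $p,\beta,T,M$.
\end{enumerate}
In both cases, $U$ extends smoothly beyond $T$.
\end{theorem}

\begin{theorem}\label{SharpThm}
Let $\nu=0$ and $0<\alpha<1/2$. For every $p\ge3$ and every $R\ge1$, there is a smooth solution on $[0,1]$ such that
\[
\nm{U_0}+\sup_{0\le t\le1}\nm[C^\alpha]{U(t)}\le R^{-1}
\]
and
\[
\nm[H^p]{U(1)}\ge R\left(1+\nm[H^p]{U_0}\right).
\]
Thus, the estimate \eqref{Tame} in Theorems \ref{StressThm} and \ref{SerrinThm}(a) is false for $\alpha<1/2$.
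\end{theorem}

\begin{proof}[Outline of the proofs]
Proposition \ref{HighEn} gives an energy estimate for solutions that are bounded in some H\"older space. Section \ref{HolderSec} derives such a bound from the hypotheses of Theorems \ref{StressThm} and \ref{SerrinThm} and completes their proofs. Theorem \ref{SharpThm} is proved in Section \ref{GrowthSec}, by following the solution of a system of ODEs constructed in Section \ref{ChainSec}.
\end{proof}

Theorem \ref{StressThm} reduces the inviscid limit for large data to a bound on the viscous stresses.

\begin{corollary}
Let $U^n$ be smooth solutions on $[0,T]$ with the same initial data and with viscosities $\nu_n\to0$. If their stresses are bounded in $L^\infty([0,T];C^\alpha)$ for some $1/2<\alpha<1$, then the inviscid solution $U$ is smooth on $[0,T]$, and $U^n\to U$ in $C([0,T];H^p)$ for every $p$.
\end{corollary}

\begin{proof}
By Theorem \ref{StressThm}, the sequence is bounded in every $H^p$. On the part of $[0,T]$ where $U$ exists, the $L^2$ estimate for the difference reads
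\[
\frac d{dt}\nm{U^n-U}\lesssim\nm[L^\infty]{\nabla U^n}\nm{U^n-U}+\nu_n\nm{\Delta v^n}.
\]
Hence $\nm{U^n-U}=O(\nu_n)$ there. So $U$ inherits the $H^p$ bounds and exists on all of $[0,T]$. Convergence in $H^p$ follows by interpolation.
\end{proof}

\section{Commutation}\label{CommSec}

Define
\[
D_0=\partial_t+v\cdot\nabla\isp{and}D_j=f_j\cdot\nabla,\quad j=1,2,3.
\]
By \eqref{PDE1} and \eqref{Constr}, these four operators commute. On divergence free fields, we use the projected derivatives
\[
\DD_a=PD_a,\qquad a=0,1,2,3.
\]
The operators $\DD_1,\DD_2,\DD_3$ are skew-symmetric in $L^2$, and $2\ip{\DD_0w}{w}_{L^2}=\frac d{dt}\nm w^2$. The equations of motion imply that
\begin{equation}\label{CovSys}
\DD_0u_0-\DD_ju_j=\nu\Delta v,\qquad \DD_0u_j-\DD_ju_0=0.
\end{equation}

For divergence free fields $u,w$, set
\begin{equation}\label{Bdef}
B(u,w)=\nabla\Delta^{-1}\tr(\nabla u\nabla w)=Q(u\cdot\nabla w)=Q(w\cdot\nabla u).
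\end{equation}
Since $\partial_t$ and $\partial_j$ preserve the divergence constraint, we have
\begin{equation}\label{Gauss}
\DD_aw=D_aw-B(u_a,w).
\end{equation}

\begin{lemma}\label{CurvLemma}
If $w$ is divergence free, then for $a,b\in\{0,1,2,3\}$ and $j\in\{1,2,3\}$,
\begin{align}
\label{Curv}
&[\DD_a,\DD_b]w=P\left[(\nabla u_a)^\top B(u_b,w)-(\nabla u_b)^\top B(u_a,w)\right],\\
\label{LapComm}
&[\Delta,\DD_j]w=P\left[\partial_l(\partial_lu_j^m\,\partial_mw)+\partial_m(\partial_lu_j^m\,\partial_lw)\right].
\end{align}
\end{lemma}

\begin{proof}
For a gradient, $D_a\nabla q=\nabla D_aq-(\nabla u_a)^\top\nabla q$. Since $B(u_b,w)$ is a gradient, \eqref{Gauss} yields
\[
\DD_a\DD_bw=PD_aD_bw+P\left[(\nabla u_a)^\top B(u_b,w)\right].
\]
The first term is symmetric in $a,b$, which proves \eqref{Curv}. The identity \eqref{LapComm} follows from the product rule and $\nabla\cdot u_j=0$.
\end{proof}

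For a word $J=(j_1,\dots,j_m)$ in the letters $1,2,3$, write $|J|=m$ and $\DD_J=\DD_{j_1}\cdots\DD_{j_m}$. Applying $\DD_J$, with $|J|=p$, to \eqref{CovSys}, we find that $w_a=\DD_Ju_a$ satisfies
\begin{equation}\label{DiffSys}
\DD_0w_0-\DD_jw_j=\nu\DD_J\Delta v+r_0,\qquad\DD_0w_j-\DD_jw_0=r_j.
\end{equation}
By \eqref{Curv}, each $r_a$ is a sum of terms
\begin{equation}\label{CubicTerm}
\pm\,\DD_KP\left[(\nabla u_b)^\top B(u_c,\DD_Lu_d)\right],\qquad|K|+|L|=p-1.
\end{equation}

\section{Basic Inequalities}\label{IneqSec}

In this section, time is fixed and
\begin{equation}\label{Standing}
\nm U+\nm[C^\beta]U\le M,\qquad\text{for some }0<\beta<1.
\end{equation}
Then $F$ and $F^{-1}$ are bounded. We abbreviate
\[
\HH=\nm{\nabla^pU},\qquad\NN=[U]_{1/2},\qquad\BB=\max_{a,b}\nm[L^\infty]{B(u_a,u_b)}.
\]

We begin with an inequality of Gagliardo--Nirenberg type.

\begin{lemma}
If $0\le\gamma<1$, $1\le m\le k$, and $\theta=(m-\gamma)/(k-\gamma)$, then
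\begin{equation}\label{GN}
\nm[L^{2/\theta}]{\nabla^mu}\lesssim[u]_\gamma^{1-\theta}\nm{\nabla^ku}^\theta.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $m<k$. Splitting $u=S_ju+\sum_{l\ge j}\Delta_lu$, we get
\[
|\nabla^mu|\lesssim2^{j(m-\gamma)}[u]_\gamma+2^{-j(k-m)}\MM(\nabla^ku).
\]
Optimize in $j$ at each point, and use the $L^2$ bound for $\MM$.
\end{proof}

A {\em monomial} of order $m$ and degree $n$ is an expression built from $n$ factors, which are components of $\nabla^{m_1}U,\dots,\nabla^{m_n}U$ with $m_i\ge1$ and $\sum m_i=m$. The permitted operations, nested in any way, are products, multiplication by entries of $F$, and the singular integrals $\Delta^{-1}\partial_i\partial_j$. Let $\TT(m,n)$ denote the class of finite linear combinations of monomials of order $m$ and degree {\em at least} $n$. The projection $P$ preserves this class, while $\partial_j$, $D_j$, and $\DD_j$ map it into $\TT(m+1,n)$. Also, $D_jU\in\TT(1,1)$.

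\begin{lemma}\label{MonoLemma}
Let $G\in\TT(m,n)$, and suppose that $\theta=\frac{m-n/2}{p-1/2}\le1$. Then
\begin{equation}\label{Mono}
\nm[L^{2/\theta}]G\lesssim\NN^{n-\theta}\HH^\theta.
\end{equation}
If one factor in each monomial is multiplied by a function $g$, then the $L^2$ norm of the result is $\lesssim\NN^{n-\theta}\HH^\theta\nm[L^{2/(1-\theta)}]g$. These constants depend on $U$ only through a bound for $\nm[L^\infty]U$.

Moreover, if $G\in\TT(p,2)$, then for every $\delta>0$,
\begin{equation}\label{Lower}
\nm G\le\delta\HH+C_\delta.
\end{equation}
\end{lemma}

\begin{proof}
Consider a monomial of degree $n'\ge n$. The condition $\theta\le1$ implies that $m_i\le m-n+1\le p$. Put
\[
\gamma=\frac{n-\theta}{2(n'-\theta)}\in[0,1/2]\isp{and}\theta_i=\frac{m_i-\gamma}{p-\gamma},
\]
taking $\gamma=0$ if $n=\theta=1$. Since $m-\theta p=(n-\theta)/2$, we have $\sum\theta_i=\theta$. Place the $i^{\text{th}}$ factor in $L^{2/\theta_i}$. Every partial product then has an exponent in $[2,\infty)$, where the singular integrals are bounded. By \eqref{GN}, the monomial is bounded by $[U]_\gamma^{n'-\theta}\HH^\theta$. Now \eqref{Mono} follows from $[U]_\gamma\lesssim[U]_0^{1-2\gamma}\NN^{2\gamma}$. The same argument allows for the additional function $g$.

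For \eqref{Lower}, all $m_i\le p-1$. Apply \eqref{GN}, with $\gamma=0$, to $U-S_jU$, and apply Bernstein's inequality to $S_jU$. By \eqref{Standing}, this gives
\[
\nm[L^{2p/m_i}]{\nabla^{m_i}U}\lesssim2^{-j\beta(1-m_i/p)}\HH^{m_i/p}+C_j.
\]
Multiply these bounds, choose $j$ large, and use Young's inequality.
\end{proof}

\begin{lemma}\label{BLemma}
Let $u,w\in H^\infty$ be divergence free, and let $0<\gamma<1$. Then
\begin{align}
\label{B1}
&|B(u,w)|\lesssim[u]_{1/2}\,(\MM w)^{1/2}(\MM\nabla w)^{1/2},\\
\label{B2}
&\nm[L^\infty]{\Delta_jB(u,w)}\lesssim2^{j(1-2\gamma)}[u]_\gamma[w]_\gamma,\\
\label{B3}
&\nm[L^\infty]{S_0B(u,w)}\lesssim\nm u\nm w,\\
\label{B4}
&\nm{B(u,w)}\lesssim2^{-j\gamma}[u]_\gamma\nm{\nabla w}+2^j[u]_0\nm w.
\end{align}
\end{lemma}

\begin{proof}
For any constant vectors $c,c'$,
\[
\tr(\nabla u\nabla w)=\partial_i\left((u-c)\cdot\nabla w_i\right)=\partial_i\partial_l\left((u_l-c_l)(w_i-c_i')\right).
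\]
The operators $\Delta_j\nabla\Delta^{-1}\partial_i$ and $2^{-j}\Delta_j\nabla\Delta^{-1}\partial_i\partial_l$ have kernels of the form $2^{3j}K(2^jx)$, with $K$ in the Schwartz class. To evaluate them at $x$, take $c=u(x)$. The choice $c'=w(x)$ gives \eqref{B2}. The choice $c'=0$ gives
\[
|\Delta_jB(u,w)|\lesssim[u]_{1/2}\min\left\{2^{j/2}\MM w,\;2^{-j/2}\MM\nabla w\right\},
\]
and summation over $j\in\mathbb Z$ proves \eqref{B1}. With $c=c'=0$, we see that $|\widehat B(\xi)|\lesssim|\xi|\nm u\nm w$, which implies \eqref{B3}. Finally, \eqref{B4} follows from
\[
B(u,w)=Q\left((u-S_ju)\cdot\nabla w\right)+Q\left(w\cdot\nabla S_ju\right).\qedhere
\]
\end{proof}

Summing \eqref{B2} over $j\ge0$ and using \eqref{B3}, we obtain
\begin{equation}\label{BAlpha}
\NN^2+\BB\lesssim1+[U]_\alpha^2,\qquad1/2<\alpha<1.
\end{equation}
Alternatively, we can use $\gamma=1/2$ when $1\le2^j\le(e+\HH)^4$, and $\gamma=3/4$ for larger $j$. Since $[U]_{3/4}\lesssim1+\HH$, this gives
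\begin{equation}\label{BLog}
\BB\lesssim1+\NN^2\log(e+\HH).
\end{equation}

\section{High Energy Estimates}\label{EnSec}

The energy of order $p$ is
\[
\EE=\sum_{|J|=p}\,\sum_{a=0}^3\nm{\DD_Ju_a}^2.
\]
To compare it with $\HH^2$, note that by \eqref{Bdef} and \eqref{Gauss},
\[
\nabla\DD_jw=f_j^l\,\partial_l\nabla w+\nabla w\nabla u_j-\nabla^2\Delta^{-1}\tr(\nabla u_j\nabla w).
\]
Induction on the length of $J=(j_1,\dots,j_m)$ shows that
\begin{equation}\label{Principal}
\nabla\DD_Ju_a=f_{j_1}^{l_1}\cdots f_{j_m}^{l_m}\,\partial_{l_1}\cdots\partial_{l_m}\nabla u_a+G,\qquad G\in\TT(m+1,2).
\end{equation}
It also shows that each monomial of $G$ has a derivative of $u_a$ among its factors, and that its singular integrals act only on products of at least two factors.

The next three lemmas assume \eqref{Standing}.

\begin{lemma}\label{Coercive}
We have $\EE^{1/2}\lesssim\HH\lesssim1+\EE^{1/2}$.
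\end{lemma}

\begin{proof}
The first inequality is \eqref{Mono} for $\TT(p,1)$. Since $F^{-1}$ is bounded, $|\nabla w|\lesssim\sum_j|D_jw|$. Thus \eqref{Gauss} and \eqref{B4}, with $\gamma=\beta$ and a large frequency cut-off, imply that
\[
\nm{\nabla w}\lesssim\sum_{j=1}^3\nm{\DD_jw}+\nm w
\]
for divergence free $w$. Apply this to $w=\DD_Ju_a$, with $|J|=p-1$. By \eqref{Mono}, with $p-1$ in place of $p$, and interpolation,
\[
\nm w\lesssim\nm{\nabla^{p-1}U}\le\delta\HH+C_\delta.
\]
The leading terms in \eqref{Principal}, taken over all $J$ and $a$, dominate $|\nabla^pU|$, and the remainders satisfy \eqref{Lower}. Hence $\HH\lesssim\EE^{1/2}+\delta\HH+C_\delta$. Now take $\delta$ small.
\end{proof}

\begin{lemma}\label{CubicLemma}
The terms $r_a$ in \eqref{DiffSys} satisfy $\nm{r_a}\lesssim(\NN^2+\BB)\HH$.
\end{lemma}

\begin{proof}
In \eqref{CubicTerm}, put $m=|L|\le p-1$ and $w=\DD_Lu_d$, so that $\nabla w\in\TT(m+1,1)$. Distribute the derivatives in $\DD_K$ by the product rule. By \eqref{Bdef}, we have $\nabla B(u_c,w)\in\TT(m+2,2)$. So every term in which $B$ is differentiated belongs to $\TT(p+1,3)$. For this class $\theta=1$, and \eqref{Mono} gives the bound $\NN^2\HH$.

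Each remaining term is a monomial in $\TT(p-m,1)$, with one factor multiplied by a component of $B(u_c,w)$. Set $\tau=m/(p-1/2)$. Lemma \ref{MonoLemma} applies with $\theta=1-\tau$, and it bounds the term by
\begin{equation}\label{Undiff}
\NN^{\tau}\HH^{1-\tau}\nm[L^{2/\tau}]{B(u_c,w)}.
\end{equation}
If $m=0$, this is at most $\BB\HH$. If $m\ge1$, then \eqref{Mono} applies to $w\in\TT(m,1)$ and to $\nabla w\in\TT(m+1,1)$, with two values of $\theta$ whose mean is $\tau$. By \eqref{B1} and the maximal theorem,
\[
\nm[L^{2/\tau}]{B(u_c,w)}\lesssim\NN^{2-\tau}\HH^\tau.
\]
So \eqref{Undiff} is bounded by $\NN^2\HH$.
\end{proof}

The viscous term does produce quadratic commutators, but they carry a factor of $\nu$.

\begin{lemma}\label{ViscLemma}
We have
\[
\sum_{|J|=p}\ip{\DD_J\Delta v}{\DD_Jv}_{L^2}\le C\nm[L^\infty]{\nabla v}^2\HH^2.
\]
\end{lemma}

\begin{proof}
Let $\VV\subset\TT(p+1,2)$ be spanned by the monomials which have a derivative of $v$ among their factors, and whose singular integrals act only on products of at least two factors. Given such a monomial, let $m\in[1,p]$ be the order of that derivative of $v$, and set $s=(m-1)/p<1$. By \eqref{GN},
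\[
\nm[L^{2/s}]{\nabla^mv}\lesssim\nm[L^\infty]{\nabla v}^{1-s}\nm{\nabla^{p+1}v}^s.
\]
The other factors have total order $p(1-s)$, and we place them in $L^{2p/m_i}$. Even when $s=0$, no singular integral acts on $L^\infty$. Therefore, for $G\in\VV$, Young's inequality gives
\begin{equation}\label{VBound}
\nm G\le\delta\nm{\nabla^{p+1}v}+C_\delta\nm[L^\infty]{\nabla v}\HH.
\end{equation}

Let $|J|=p$. By \eqref{LapComm}, \eqref{Principal}, and the formula $\DD_jw=\partial_lP(f_j^lw)$, we have
\[
\DD_J\Delta v=\Delta\DD_Jv+\partial_lG_{J,l},\qquad G_{J,l}\in\VV.
\]
After integration by parts, the sum to be estimated is at most
\[
-\tfrac12\sum_J\nm{\nabla\DD_Jv}^2+\tfrac12\sum_{J,l}\nm{G_{J,l}}^2.
\]
In \eqref{Principal} for $\nabla\DD_Jv$, the leading terms dominate $|\nabla^{p+1}v|$, and the remainders lie in $\VV$. The result follows from \eqref{VBound} with $\delta$ small.
\end{proof}

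\begin{prop}\label{HighEn}
Suppose that a smooth solution satisfies \eqref{Standing} on $[0,T)$. Then for $0\le t<T$,
\[
1+\HH(t)\le C\left(1+\HH(0)\right)\exp\left(C\int_0^t(\NN^2+\BB)\,ds\right).
\]
\end{prop}

\begin{proof}
Take the $L^2$ inner product of \eqref{DiffSys} with $(w_a)$, and sum over $J$. By skew-symmetry and Lemmas \ref{Coercive}--\ref{ViscLemma},
\[
\EE'\lesssim\left(\NN^2+\BB+\nu\nm[L^\infty]{\nabla v}^2\right)(1+\EE).
\]
In view of Gronwall's inequality and Lemma \ref{Coercive}, it is enough to show that, for $\nu>0$,
\begin{equation}\label{HeatGoal}
\nu\int_0^t\nm[L^\infty]{\nabla v}^2ds\lesssim1+\int_0^t\NN^2ds.
\end{equation}
Choose $j_0\ge0$ with $1\le\nu2^{j_0}<2$. The low frequencies satisfy
\[
\nu\nm[L^\infty]{\nabla S_{j_0}v}^2\lesssim\nu2^{j_0}\NN^2\lesssim\NN^2.
\]
For $j\ge j_0$, apply Duhamel's formula to
\[
\partial_tv-\nu\Delta v=P\nabla\cdot(\sigma-v\otimes v).
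\]
Since $[\sigma-v\otimes v]_{1/2}\lesssim\NN$, we get
\[
\nm[L^\infty]{\Delta_jv(t)}\lesssim e^{-c\nu4^jt}\,2^{-j\beta}+2^{j/2}\int_0^te^{-c\nu4^j(t-s)}\NN(s)\,ds.
\]
By Young's convolution inequality,
\[
\nu^{1/2}\nm[L^2(0,t;L^\infty)]{\nabla\Delta_jv}\lesssim2^{-j\beta}+(\nu2^j)^{-1/2}\nm[L^2(0,t)]{\NN}.
\]
Summation over $j\ge j_0$ proves \eqref{HeatGoal}.
\end{proof}

\section{H\"older Estimates}\label{HolderSec}

\begin{proof}[Proof of Theorem \ref{SerrinThm}]
In case (b), the hypothesis and \eqref{BasicEn} give \eqref{Standing}. By Proposition \ref{HighEn} and \eqref{BLog}, the function $\ell=\log(e+\HH)$ satisfies
\[
\ell(t)\le C+\ell(0)+C\int_0^t\NN^2\ell\,ds.
\]
The conclusion follows from Gronwall's inequality.

In case (a), we first prove \eqref{Standing} with $\beta=\alpha-1/2$ and a larger $M$. Fix $T'<T$, and let $m=\sup_{t\le T'}\nm[L^\infty]{U(t)}$. Write the equations as
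\[
\partial_tu_i=\partial_l(f_i^lv-v^lf_i),\qquad\partial_tv-\nu\Delta v=P\nabla\cdot(\sigma-v\otimes v).
\]
Let $a_j(t)$ be the largest $L^\infty$ norm of a component of $\Delta_jU(t)$. It is a Lipschitz function on $[0,T']$, and $a_j\lesssim2^{-j\alpha}[U]_\alpha$. Since the heat flow contracts $L^\infty$,
\[
a_j'\le C2^{j(1-\alpha)}(1+m)[U]_\alpha
\]
almost everywhere. Multiplying by $a_j$ and integrating, we obtain
\[
a_j(t)^2\lesssim2^{-2j\alpha}+2^{-2j\beta}(1+m).
\]
Sum $a_j$ over $j\ge0$, and use \eqref{BasicEn} for $S_0U$. This gives $m\lesssim(1+m)^{1/2}$. Hence $m\lesssim1$ and $a_j\lesssim2^{-j\beta}$ for $j\ge0$, uniformly in $T'$, which proves \eqref{Standing}. Now Proposition \ref{HighEn} and \eqref{BAlpha} imply \eqref{Tame}.
\end{proof}

To prove Theorem \ref{StressThm}, we recover $F$ and then $v$ from the stress. The first step is a quantitative form of a theorem of Calabi and Hartman \cite{CH}.

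\begin{lemma}\label{Rigid}
If $0<\alpha<1$ and $\nm[C^\alpha]{\sigma(t)}\le M$, then $\nm[C^\alpha]{F(t)}\lesssim1$.
\end{lemma}

\begin{proof}
We use the rigidity theorem of Friesecke, James, and M\"uller \cite[Theorem 3.1]{FJM}. For every ball $\mathcal O$ and every $\psi\in H^1(\mathcal O;\rr^3)$, there is a rotation $R$ such that
\[
\nm[L^2(\mathcal O)]{\nabla\psi-R}\le C\nm[L^2(\mathcal O)]{\operatorname{dist}(\nabla\psi,\mathrm{SO}(3))},
\]
with an absolute constant $C$.

Since $|F|^2=\tr\sigma$ and $\det F=1$, both $F$ and $F^{-1}$ are bounded. The map $\phi=X(t,\cdot)^{-1}$ satisfies $\nabla\phi=F^{-1}$ and $\nabla\phi^\top\nabla\phi=\sigma^{-1}$, where $[\sigma^{-1}]_\alpha\lesssim1$. Fix $x_0$ and $0<r\le1$, and let $A=\sigma(x_0)^{-1/2}$. The map $\psi=\phi\circ A^{-1}$ preserves orientation, and $\nabla\psi^\top\nabla\psi=I+O(r^\alpha)$ on the ball of radius $|A|r$ about $Ax_0$. So $\operatorname{dist}(\nabla\psi,\mathrm{SO}(3))\lesssim r^\alpha$ on that ball. Consequently, for some rotation $R$,
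\[
\int_{|x-x_0|<r}|F^{-1}-RA|^2dx\lesssim r^{3+2\alpha}.
\]
Campanato's characterization of H\"older spaces gives $[F^{-1}]_\alpha\lesssim1$, and therefore $[F]_\alpha\lesssim1$.
\end{proof}

\begin{prop}\label{Velocity}
Let $0<\alpha<1$. If a smooth solution satisfies
\[
\nm{U_0}+\nm[C^\alpha]{v_0}+\sup_{0\le t<T}\nm[C^\alpha]{F(t)}\le M,
\]
then $\sup_{0\le t<T}[v(t)]_\alpha\lesssim1$.
\end{prop}

\begin{proof}
Fix $T'<T$, and put $V=1+\sup_{t\le T'}[v(t)]_\alpha$. No constant below depends on $V$ or $T'$. Given $t_0\le T'$ and $x_0$, let $x(t)$ be the particle path with $x(t_0)=x_0$. In the frame of this particle, define
\[
\td v(t,z)=v(t,x(t)+z)-v(t,x(t)),\qquad\td F(t,z)=F(t,x(t)+z),
\]
and likewise $\td f_i$ and $\td\sigma$. Then $|\td v|\le V|z|^\alpha$, and
\begin{align}
\label{Mov1}
&\partial_t\td f_i=\partial_l(\td f_i^{\,l}\,\td v-\td v^{\,l}\td f_i),\\
\label{Mov2}
&(\partial_t-\nu\Delta)\nabla\td v=\nabla P\nabla\cdot(\td\sigma-\td v\otimes\td v).
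\end{align}

Let $\lambda=2^j$ be large, and set $\bar F(t)=(S_j\td F)(t,0)$. Since
\[
|\td F(t,z)-\bar F(t)|\lesssim(|z|+\lambda^{-1})^\alpha,
\]
the matrix $\bar F$ has a bounded inverse. Define
\[
a(t)=\lambda^{\alpha-1}(\Delta_j\nabla\td v)(t,0),\qquad b(t)=\lambda^\alpha(\Delta_j\td F)(t,0)\,\bar F(t)^{-1}.
\]
The hypotheses give $|b(t)|\lesssim1$ and $|a(0)|\lesssim1$. Our goal is to bound $a(t_0)$.

Applying $S_j$ to \eqref{Mov1} at $z=0$, we find that $|\bar F'|\lesssim\lambda^{1-\alpha}V$. Next, write $\td F=\bar F+(\td F-\bar F)$ on the right of \eqref{Mov1}. The constant part contributes $\nabla\td v\,\bar F$. After $\Delta_j$ is applied at $z=0$, the other part contributes $O(\lambda^{1-2\alpha}V)$. Therefore,
\begin{equation}\label{bprime}
b'=\lambda a+O(\lambda^{1-\alpha}V).
\end{equation}
In the same way, subtracting $\td\sigma(t,0)$ in \eqref{Mov2}, we get
\begin{equation}\label{aprime}
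|a'|\lesssim\lambda(1+\lambda^{-\alpha}V^2)+\nu\lambda^2V.
\end{equation}

Let $L\ge1$ be a parameter, and suppose first that $\nu\lambda\le V/L^2$. Put $\delta=L/(\lambda V)$. If $t_0\ge\delta$, then by \eqref{bprime}, the mean of $a$ over $[t_0-\delta,t_0]$ is $O(V/L+\lambda^{-\alpha}V)$. We compare $a(t_0)$ with this mean, or with $a(0)$ if $t_0<\delta$. By \eqref{aprime}, the difference is $O(L+L\lambda^{-\alpha}V+V/L)$. Hence
\begin{equation}\label{aBound}
|a(t_0)|\lesssim L^2+(L^{-1}+L^2\lambda^{-\alpha})V.
\end{equation}

Suppose instead that $\nu\lambda>V/L^2$. The kernel $K_s$ of $e^{\nu s\Delta}\Delta_j\nabla P\nabla\cdot{}$ satisfies
\[
\int|K_s(z)|\,|z|^\gamma dz\lesssim\lambda^{2-\gamma}e^{-c\nu\lambda^2s},\qquad0\le\gamma\le2.
\]
So Duhamel's formula for \eqref{Mov2} yields
\[
|a(t_0)|\lesssim1+\frac{1+\lambda^{-\alpha}V^2}{\nu\lambda},
\]
and \eqref{aBound} holds in this case as well.

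Since $(t_0,x_0)$ was arbitrary, \eqref{LP}, \eqref{BasicEn}, and \eqref{aBound} show that, for every large $j_0$,
\[
V\le C(L^{-1}+L^22^{-j_0\alpha})V+CL^2+C_{j_0}.
\]
Choose $L$, and then $j_0$, so large that the first term is at most $V/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StressThm}]
Lemma \ref{Rigid} and Proposition \ref{Velocity} bound $\nm[C^\alpha]{U_0}$ and $\sup_{t<T}[U(t)]_\alpha$. So Theorem \ref{SerrinThm}(a) applies.
\end{proof}

\section{A Resonant Chain}\label{ChainSec}

We turn to Theorem \ref{SharpThm}. In this section and the next, $N$ is a large integer, and the constants in $\lesssim$ do not depend on $N$.

We work with planar space-time frequencies $\zeta=(\omega,\xi)\in\rr\times\rr^2$ and the form $\ip\zeta{\zeta'}=\omega\omega'-\xi\cdot\xi'$. A vector is {\em null} if $\ip\zeta\zeta=0$. For three nonzero null vectors, with $\xi=\xi_1+\xi_2+\xi_3$, define
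\begin{equation}\label{gamma}
\gamma(\zeta_1,\zeta_2,\zeta_3)=\frac{\kappa(\xi_1,\xi)\,\kappa(\xi_2,\xi_3)\,\ip{\zeta_2}{\zeta_3}}{|\xi_2+\xi_3|^2},\qquad\kappa(\xi,\xi')=\frac{(\xi\wedge\xi')^2}{|\xi||\xi'|}.
\end{equation}
We set $\gamma=0$ if $\xi=0$ or $\xi_2+\xi_3=0$. This will be the cubic interaction coefficient of the inviscid system.

Suppose that four nonzero null vectors satisfy $\zeta_1+\zeta_2+\zeta_3+\zeta_4=0$. Then $\ip{\zeta_2}{\zeta_3}=\ip{\zeta_1}{\zeta_4}$, so \eqref{gamma} depends only on the pairing $\{1,4\},\{2,3\}$. We call the sum over the three pairings the {\em coupling} of the quadruple. It is unchanged when all four signs are reversed.

\begin{lemma}\label{Carriers}
There are null vectors $s_0,\dots,s_N$ and $a_l,b_l$, $0\le l<N$, called carriers, such that
\begin{equation}\label{Res}
s_l+a_l=s_{l+1}+b_l,
\end{equation}
with the following properties.
\begin{enumerate}
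\item[(i)] The frequency $\omega_{s_0}>0$ is independent of $N$, and
\[
1<\omega_{s_{l+1}}-\omega_{s_l}<2,\qquad1/2<\omega_{a_l},\omega_{b_l}<3.
\]
\item[(ii)] The coupling $\Gamma_l$ of $(s_l,a_l,-b_l,-s_{l+1})$ lies in $(-4,-3)$.
\item[(iii)] The carriers are distinct. If a sum of three signed carriers is null, then two of its terms cancel, or all three are equal, or it is, up to sign, the expression of one carrier in \eqref{Res} by the other three.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s=s_l$ has been chosen, and rotate so that $s=(r,r,0)$. Consider first
\[
a^*=(\omega,0,\omega),\qquad b^*=(1,-1,0),\qquad\omega=\frac{2r}{r-1}.
\]
Then $s+a^*-b^*=(r+\omega-1,r+1,\omega)$ is null. The pairing of $s$ with $-b^*$ contributes nothing to the coupling, because their spatial parts are parallel. The other two pairings give
\[
-\frac{r\omega^4}{(r+\omega-1)(1+\omega^2)}+\frac{r^2\omega^4}{(r+\omega-1)(r^2+\omega^2)},
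\]
which tends to $-16/5$ as $r\to\infty$. Fix $\omega_{s_0}$ large. Then (i) and (ii) hold at this step for all null $a,b$ sufficiently near $a^*,b^*$ with $s+a-b$ null.

We choose such $a,b$ so as to preserve the following property: the vectors $s_0,a_0,b_0,a_1,b_1,\dots$ chosen so far are independent over $\mathbb Z$, and the null vectors in the group they generate are integer multiples of carriers. For $z\neq0$ in the current group and an integer $n\ne0$, the vector $z+na$ is null only if
\[
\ip zz+2n\ip za=0.
\]
These countably many planes meet the null cone in a set of surface measure zero. Choose $a$ off this set and very near $a^*$, and add it to the group.

Now put $q=s+a$, so that $\ip qq>0$. The null vectors $b$ with $q-b$ null form an ellipse in the plane $2\ip qb=\ip qq$, and this ellipse passes near $b^*$. For $z$ in the enlarged group and $n\ne0$, the condition $\ip zz+2n\ip zb=0$ holds either at no more than two points of the ellipse, or on its whole plane. In the second case, $z=tq$ with $t^2+nt=0$, and then $z+nb$ equals $nb$ or $-n(q-b)$. So all but countably many $b$ preserve the property. We take one near $b^*$ and set $s_{l+1}=q-b$.

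By independence, every integer relation among the carriers is an integer combination of the relations \eqref{Res}. A combination using two or more of them involves more than four carriers. In particular, the carriers are distinct. A null sum of three signed carriers is a multiple of a carrier, so it gives a relation involving at most four. This relation is either trivial or plus or minus one of \eqref{Res}, which proves (iii).
\end{proof}

For carriers $\zeta,\zeta'$, let $c_{\zeta\zeta'}$ be the sum of $\gamma$ over the distinct orderings of $(\zeta,\zeta',-\zeta')$. Since $\kappa(\xi,\xi')\le\min\{|\xi||\xi'|,|\xi\pm\xi'|^2\}$, we have $|c_{\zeta\zeta'}|\lesssim\omega_\zeta^2\omega_{\zeta'}^2$. Let $h_\zeta\in\rr^2$ be parameters with $h_{s_l}=0$ and $h_{a_l}=h_{b_l}$. Given complex amplitudes $w_\zeta$, define
\[
\Omega_\zeta=\frac{\xi_\zeta\cdot h_\zeta}{\omega_\zeta}-\sum_{\zeta'}\frac{c_{\zeta\zeta'}|w_{\zeta'}|^2}{2\omega_\zeta\omega_{\zeta'}},\qquad
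g_l=\frac{-\Gamma_l}{(\omega_{s_l}\omega_{a_l}\omega_{b_l}\omega_{s_{l+1}})^{1/2}}.
\]
Thus $N^{-1}\lesssim g_l\lesssim1$. The resonant system is
\begin{equation}\label{ODE}
\begin{aligned}
&iw_{s_l}'=\Omega_{s_l}w_{s_l}+g_l\,w_{s_{l+1}}w_{b_l}\bar w_{a_l}+g_{l-1}\,w_{s_{l-1}}w_{a_{l-1}}\bar w_{b_{l-1}},\\
&iw_{a_l}'=\Omega_{a_l}w_{a_l}+g_l\,w_{s_{l+1}}w_{b_l}\bar w_{s_l},\\
&iw_{b_l}'=\Omega_{b_l}w_{b_l}+g_l\,w_{s_l}w_{a_l}\bar w_{s_{l+1}},
\end{aligned}
\end{equation}
with no sum on $l$, and with $g_{-1}=g_N=0$. It conserves
\begin{equation}\label{Cons}
\sum_l|w_{s_l}|^2,\qquad|w_{a_l}|^2+|w_{b_l}|^2,\qquad|w_{a_l}|^2+\sum_{m>l}|w_{s_m}|^2,
\end{equation}
so all of its solutions are global.

\begin{lemma}\label{Transfer}
Let $\tau_*=\pi N^2/2$. There are parameters $h_\zeta$ and a solution of \eqref{ODE} such that
\[
|w_\zeta(0)|\lesssim1\ \text{ for all }\zeta,\qquad w_{s_l}(0)=0\ \text{ for }l\ge1,\qquad|w_{s_N}(\tau_*)|\gtrsim N^{-5/2}.
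\]
\end{lemma}

\begin{proof}
Define $\rho_l$ by
\[
g_l\rho_l=N^{-2}\sqrt{(l+1)(N-l)},
\]
so that $0<\rho_l\lesssim1$. Take $w_{a_l}(0)=w_{b_l}(0)=\sqrt{\rho_l}$ and $w_{s_0}(0)=\delta\in(0,1)$, with the other amplitudes zero. Let $\Omega_\zeta^0$ be the initial value of $\Omega_\zeta$. The spatial directions of $a_l$ and $b_l$ differ, so we can choose $h_{a_l}=h_{b_l}$ to make
\[
\Omega^0_{s_l}+\Omega^0_{a_l}=\Omega^0_{s_{l+1}}+\Omega^0_{b_l}.
\]
Then $\td w_\zeta=e^{i\tau\Omega_\zeta^0}w_\zeta$ solves \eqref{ODE} with $\Omega_\zeta-\Omega_\zeta^0$ in place of $\Omega_\zeta$.

By \eqref{Cons}, we have $\sum_l|w_{s_l}|^2=\delta^2$, and both $|w_{a_l}|^2$ and $|w_{b_l}|^2$ stay within $\delta^2$ of $\rho_l$. Hence $|\Omega_\zeta-\Omega_\zeta^0|\lesssim\omega_\zeta N\delta^2$. The last two equations of \eqref{ODE} now give
\[
|\td w_{a_l}-\sqrt{\rho_l}|+|\td w_{b_l}-\sqrt{\rho_l}|\lesssim N^3\delta^2,\qquad0\le\tau\le\tau_*.
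\]
So the vector $x=(\td w_{s_l})_{l=0}^N$ satisfies $ix'=(A+E(\tau))x$. Here $A$ is the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $g_l\rho_l$. The error $E$ is tridiagonal, with operator norm $\lesssim N^3\delta^2$. Since $e^{-i\tau A}$ is unitary,
\[
|x(\tau_*)-e^{-i\tau_*A}x(0)|\lesssim N^5\delta^3.
\]
Differentiation verifies that
\[
\left(e^{-i\tau A}x(0)\right)_l=\delta(-i)^l\binom Nl^{1/2}\cos^{N-l}(\tau/N^2)\,\sin^l(\tau/N^2).
\]
At $\tau=\tau_*$, the last component has modulus $\delta$. Taking $\delta=cN^{-5/2}$, with a small absolute constant $c$, we get $|w_{s_N}(\tau_*)|\ge\delta/2$.
\end{proof}

\section{Growth of the High Energy}\label{GrowthSec}

Let $\nu=0$. We use material coordinates, writing
\[
Y=X-y,\qquad Z=PY,\qquad\partial=(\partial_t,\nabla_y),\qquad\Box=\partial_t^2-\Delta_y.
\]
The operators $P$, $Q$, and $B$ now act in the variable $y$. Up to the order of its components, $\partial Y=U\circ X$, and $\partial_{y_j}$ corresponds to $D_j$. As long as $\nm[L^\infty]U\le1$, we have
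\begin{equation}\label{Equiv}
\nm{\nabla_y^p\partial Y}\lesssim\nm{\nabla^pU}\lesssim\nm{\nabla_y^p\partial Y}.
\end{equation}
The first inequality is \eqref{Mono} for $\TT(p,1)$. The second follows from the same argument in the variable $y$, because $(I+\nabla Y)^{-1}$ is a polynomial in $\nabla Y$.

Let $\WW$ be the Wiener algebra with norm $\nm[\WW]u=\int(1+|\xi|)|\widehat u(\xi)|\,d\xi$. It contains $H^3$ and controls the Lipschitz norm. The operators $P$, $Q$, and $e^{it|\nabla|}$ are bounded on it, uniformly in $t$.

The following reduction is related to the formulation used in \cite{ZZ}.

\begin{lemma}\label{CubicEq}
If $m=\nm[\WW]{\partial Y(t)}$ is sufficiently small, then
\[
\nm[\WW]{\partial Y-\partial Z}\lesssim m^2\isp{and}\nm[\WW]{\Box Z-\mathcal C(Z)}\lesssim m^4,
\]
where
\[
\mathcal C(Z)=-P\left[(\nabla Z)^\top\left(B(\partial_tZ,\partial_tZ)-B(\partial_jZ,\partial_jZ)\right)\right].
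\]
For divergence free $Z$, this is a bounded trilinear expression in $\partial Z\in\WW$, with values in $\WW$.
\end{lemma}

\begin{proof}
If a matrix $K$ has divergence free columns, then $\nabla\cdot(Kw)=K_{ij}\partial_iw_j$, and so
\begin{equation}\label{WienerQ}
\nm[\WW]{Q(Kw)}\lesssim\nm[L^1]{\widehat K}\nm[\WW]w.
\end{equation}
This shows that $B$ is bounded on $\WW$, which proves the last assertion.

Let $A=(I+\nabla Y)^{-1}$. Its columns are divergence free by the Piola identity, so $\nabla\cdot(A\partial_jY)=0$. Also, $\nabla\cdot(A\partial_tY)=0$ by \eqref{PDE3}. Thus $Q\partial Y=-Q((A-I)\partial Y)$, which is $O(m^2)$ in $\WW$. Differentiating these constraints once more, we get
\[
Q\Box Y=-Q\left((A-I)\Box Y\right)-Q\left(\partial_tA\,\partial_tY-\partial_jA\,\partial_jY\right).
\]
Equation \eqref{PDE2} says that $(I+\nabla Y)^\top\Box Y$ is a gradient, so
\[
\Box Z=P\Box Y=-P\left[(\nabla Y)^\top\Box Y\right].
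\]
Together with \eqref{WienerQ}, these give $\Box Y=O(m^2)$ and $P\Box Y=O(m^3)$ in $\WW$. The matrices $\partial(A+\nabla Z)$ have divergence free columns, and their Fourier transforms are $O(m^2)$ in $L^1$. Using \eqref{WienerQ} again, we obtain
\[
\Box Y=B(\partial_tZ,\partial_tZ)-B(\partial_jZ,\partial_jZ)+O(m^3).
\]
Substitute this into the formula for $\Box Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
Fix $N$ for now, let $\eps\to0$, and put $\eta=\eps^{5/2}$. In this proof, the constants in $O(\cdot)$ may depend on $N$. We identify $\rr^2$ with $\rr^2\times\{0\}$ and write $\nabla^\perp=(-\partial_2,\partial_1,0)$.

\smallskip
{\em An approximate solution.}
Fix a real $\chi\in C_c^\infty(\rr^3)$, equal to $1$ on the unit ball. For $z\in\rr^3$, let $w_\zeta(\tau,z)$ solve \eqref{ODE} with the data of Lemma \ref{Transfer} multiplied by $\chi(z)$. These functions are smooth, and they vanish where $\chi$ does. Set
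\[
A_\zeta=\omega_\zeta^{-1/2}w_\zeta(\eps^2t,\eta y),\qquad\theta_\zeta=(\xi_\zeta+\eps^2h_\zeta)\cdot y-\omega_\zeta t,
\]
and extend to signed carriers by $A_{-\zeta}=\bar A_\zeta$, $h_{-\zeta}=-h_\zeta$, and $\theta_{-\zeta}=-\theta_\zeta$. The phases satisfy the relations \eqref{Res} exactly. Define the real field
\[
Z_1=\nabla^\perp\sum_\zeta|\xi_\zeta|^{-1}A_\zeta e^{i\theta_\zeta},
\]
where the sum is over signed carriers. With $e(\xi)=\xi^\perp/|\xi|$, we have, in $\WW$ and for $0\le t\le\tau_*/\eps^2$,
\begin{equation}\label{Box1}
\Box Z_1=\eps^2\sum_\zeta\left(-2i\omega_\zeta\partial_\tau A_\zeta+2\xi_\zeta\cdot h_\zeta A_\zeta\right)ie(\xi_\zeta)e^{i\theta_\zeta}+O(\eta).
\end{equation}

To compute $\mathcal C(Z_1)$, first insert three plane waves $e(\xi_n)e^{i(\xi_n\cdot y-\omega_nt)}$, $n=1,2,3$, and omit the exponentials. Since $(e(\xi)\cdot\xi')(e(\xi')\cdot\xi)=-\kappa(\xi,\xi')$, the two terms containing $B$ produce
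\[
i\,\kappa(\xi_2,\xi_3)\ip{\zeta_2}{\zeta_3}\frac{\xi_2+\xi_3}{|\xi_2+\xi_3|^2}.
\]
The factor $(\nabla Z)^\top$ sends a vector $q$ to $i(e(\xi_1)\cdot q)\xi_1$, and $P\xi_1=(\xi_1\cdot e(\xi))e(\xi)$ at the output frequency $\xi=\xi_1+\xi_2+\xi_3$. The result is $-\gamma(\zeta_1,\zeta_2,\zeta_3)e(\xi)$.

The slow modulation changes this calculation only slightly. Indeed, $B$ is a first order multiplier applied to a product, and for a gradient $g$ we have $-P[(\nabla Z)^\top g]=P\partial_l(Z^lg)$. So $\mathcal C$ can be written using only symbols which are homogeneous of degree one, and hence globally Lipschitz. Replacing each symbol by its value at the corresponding sum of the $\xi_\zeta$ costs $O(\eps^2+\eta)$ in every polynomially weighted Wiener norm. Therefore,
\begin{equation}\label{C1}
\mathcal C(Z_1)=\sum_{\zeta_1,\zeta_2,\zeta_3}\gamma(\zeta_1,\zeta_2,\zeta_3)A_{\zeta_1}A_{\zeta_2}A_{\zeta_3}\,ie(\xi)e^{i\theta}+O(\eps^2),
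\end{equation}
where $(\omega,\xi)=\zeta_1+\zeta_2+\zeta_3$ and $\theta=\theta_{\zeta_1}+\theta_{\zeta_2}+\theta_{\zeta_3}$.

The triples with a null sum are listed in Lemma \ref{Carriers}(iii). Three equal terms give $\gamma=0$. The triples with a cancelling pair give $c_{\zeta\zeta'}|A_{\zeta'}|^2A_\zeta$. For each rearrangement of \eqref{Res}, the six orderings give the coefficient $2\Gamma_l$. Thus \eqref{ODE} says precisely that the null part of the sum in \eqref{C1} equals the sum in \eqref{Box1}. To account for the other triples, let
\[
Z_3=\nabla^\perp\sum\frac{\gamma(\zeta_1,\zeta_2,\zeta_3)A_{\zeta_1}A_{\zeta_2}A_{\zeta_3}}{|\xi|\,(|\xi|^2-\omega^2)}\,e^{i\theta},
\]
summed over the triples with $\xi\ne0$ and $|\xi|\ne|\omega|$. Then $Z_*=\eps Z_1+\eps^3Z_3$ is real and divergence free, and in $\WW$,
\begin{equation}\label{Residual}
\partial Z_*=O(\eps),\qquad\Box Z_*-\mathcal C(Z_*)=O(\eps^{7/2}).
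\end{equation}

\smallskip
{\em The initial data.}
Let $X_0=\mathrm{id}+Y_0$ be the time one flow of the compactly supported field $Z_*(0,\cdot)$, and prescribe
\[
\partial_tY(0)=(I+\nabla Y_0)\,\partial_tZ_*(0).
\]
Then $X_0$ preserves volume, and the corresponding $v_0$ is divergence free.

Let $\vartheta=(\theta_\zeta(0,y))_\zeta$, where $\zeta$ ranges over the carriers. Call a function $\Phi(\eta y,\vartheta)$ a {\em profile} if $\Phi(z,\vartheta)$ is smooth, periodic in $\vartheta$, supported in $z\in\operatorname{supp}\chi$, and bounded with all derivatives as $\eps\to0$. By expansion in Fourier series, all derivatives of a profile are $O(1)$ in $\WW$ and $O(\eta^{-3/2})$ in $L^2$. The field $Z_*(0,\cdot)$ is $\eps$ times a profile $\Phi$. Its flow displaces $y$ by $\Psi(1,\eta y,\vartheta)$, where
\[
\partial_s\Psi=\eps\,\Phi\left(z+\eta\Psi,\ (\vartheta_\zeta+(\xi_\zeta+\eps^2h_\zeta)\cdot\Psi)_\zeta\right),\qquad\Psi|_{s=0}=0.
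\]
Smooth dependence on parameters shows that $\partial Y(0)-\eps\,\partial Z_1(0)$ is $\eps^2$ times a profile.

At $t=0$, the sum defining $Z_1$ has at most $4N+2$ nonzero terms, with frequencies and amplitudes $\lesssim1$. Each spatial frequency occurs at most twice, and terms with different spatial frequencies are asymptotically orthogonal as $\eps\to0$. With \eqref{Equiv}, this gives, for small $\eps$,
\begin{equation}\label{Init}
\nm{U_0}=O(\eps\eta^{-3/2}),\qquad\nm{\nabla^pU_0}\lesssim N^{1/2}\eps\eta^{-3/2}.
\end{equation}

\smallskip
{\em The exact solution.}
Let $d(t)=\nm[\WW]{\partial Y(t)-\partial Z_*(t)}$, so that $d(0)=O(\eps^2)$. While $d\le\eps$ and $t\le t_*=\tau_*/\eps^2$, Lemma \ref{CubicEq}, \eqref{Residual}, and Duhamel's formula for $Z-Z_*$ give
\[
d(t)\le C_N\eps^2+C_N\int_0^t\left(\eps^2d(s)+\eps^{7/2}\right)ds.
\]
By Gronwall's inequality, $d(t)=O(\eps^{3/2})$. For small $\eps$, this improves the assumed bound, and it shows that
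\begin{equation}\label{Lip}
\nm[L^\infty]{U(t)}+\nm[L^\infty]{\nabla U(t)}=O(\eps).
\end{equation}
By continuity and Theorem \ref{SerrinThm}, the solution is smooth on $[0,t_*]$, and these bounds hold throughout.

Write $\xi_*$ for the spatial part of $s_N$. Then $|\xi_*|\ge N$, and no other signed carrier has this spatial part. For $|\eta y|<1$, the corresponding wave in $\partial_tZ_*(t_*)$ has leading amplitude
\[
\eps\,\omega_{s_N}^{1/2}|w_{s_N}(\tau_*)|\gtrsim\eps N^{-2},
\]
by Lemma \ref{Transfer}. Fix a smooth $\varphi$ of integral one, supported in the unit ball. Integrating by parts $p$ times and using $d(t_*)=O(\eps^{3/2})$, we find that, for small $\eps$,
\[
\left|\int\left((\xi_*\cdot\nabla)^p\partial_tY(t_*)\right)\varphi(\eta y)e^{-i\xi_*\cdot y}\,dy\right|\gtrsim|\xi_*|^{2p}\eps N^{-2}\eta^{-3}.
\]
The Cauchy--Schwarz inequality and \eqref{Equiv} now imply that
\begin{equation}\label{Final}
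\nm{\nabla^pU(t_*)}\gtrsim N^{p-2}\eps\eta^{-3/2}.
\end{equation}

\smallskip
{\em Rescaling.}
The function $\td U(t,x)=U(t_*t,t_*x)$ is a smooth inviscid solution on $[0,1]$. By \eqref{Init} and \eqref{Lip},
\[
\nm{\td U(0)}=O(\eps^{1/4}),\qquad\sup_{0\le t\le1}\nm[C^\alpha]{\td U(t)}=O(\eps^{1-2\alpha}).
\]
Both tend to zero with $\eps$, since $\alpha<1/2$. By \eqref{Init} and \eqref{Final},
\[
\nm{\nabla^p\td U(1)}\gtrsim N^{p-5/2}\nm{\nabla^p\td U(0)},
\]
and the left side is at least $c_N\eps^{1/4-2p}$ with $c_N>0$, so it tends to infinity. Since $p\ge3$, the theorem follows on choosing first $N$ large and then $\eps$ small.
\end{proof}

\end{document}
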